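\documentclass[aps,pra,reprint,amsmath,amssymb,longbibliography]{revtex4-2}
\usepackage{hyperref}
\newcommand{\per}{\operatorname{per}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Sharp Limit on Nonreciprocal Noise Transfer\\ in Passive Synthetic-Field Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A synthetic magnetic field makes the thermal noise exchanged by two mechanical resonators depend on direction. We determine how large this imbalance can be. Let $W_{12}$ be the number of phonons that resonator 1 acquires per thermal quantum in the bath of resonator 2, and let $W_{21}$ be its reverse. For two equally damped resonators in any passive, time-independent linear network, with any number of modes and any pattern of fluxes, we prove that $|W_{12}-W_{21}|<\Lambda$, where $\Lambda=\max_{x>0}(1-e^{-x})^2/x=0.40726\ldots$. The constant cannot be lowered: an explicit family of one-way networks approaches it. The resonant three-mode optomechanical loop, which we solve in closed form in the rotating-wave approximation, reaches at most $0.3003$ with a broadband cavity. Two additional modes raise this to $0.362$ and remove the backward noise. We also prove the sharp bound $W_{12}\le1/2$, so no gauge field delivers more noise in one direction than strong reciprocal coupling does.
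\end{abstract}

\maketitle

\section{Introduction}
Laser phases imprinted on the couplings of an optomechanical circuit act as a magnetic flux. Combined with dissipation, this flux yields one-way transmission \cite{metelmann,fang}. The same mechanism acts on fluctuations. It underlies proposals for routing thermal noise and phonon heat \cite{barzanjeh,seif}, as well as the nonreciprocal cooling of mechanical modes \cite{xu,lai}. Directional heat exchange has also been predicted for magneto-optical particles \cite{zhu} and for modulated resonators \cite{biehs}.

Recent work has turned to the size of these effects. S\"utl\"uo\u{g}lu Ege, \"Ozdemir, and Bulutay \cite{ege} studied a loop of two mechanical resonators and one cavity. They introduced a frequency-integrated measure of nonreciprocal noise transfer, and found numerically that it grows as the intermechanical coupling is reduced. Earlier, Barzanjeh, Aquilina, and Xuereb \cite{barzanjeh} solved a cascaded pair of oscillators. Their equal-rate, one-way configuration gives an imbalance of $1/4$ in the units used here. Slim \emph{et al.} \cite{slim} measured chiral heat flows and flux-enhanced refrigeration in a three-resonator loop, and asked how such mechanisms extend to other network sizes and topologies. These studies concern particular circuits and leave open how much nonreciprocity the best circuit can provide.

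General constraints are known in two forms. Unitarity and passivity restrict the asymmetry of Onsager coefficients relative to their symmetric part \cite{brandner}, and the transmission and reflection available at one frequency \cite{guo}. They do not set a bandwidth. Causality sets one through the Bode-Fano limit on reflection \cite{bode,fano,miller}, which has been extended to coupled loads \cite{nie} and applied to circulators \cite{kord}, absorbers \cite{corsaro}, and quantum memories \cite{churilov}. To our knowledge, a sharp limit on the integrated \emph{difference} between forward and backward transfer has not been given. The difficulty is that the backward transfer need not vanish, and in the three-mode loop some backflow is in fact beneficial.

In this article, we obtain that limit for all passive networks. We first solve the loop of Ref.~\cite{ege} analytically and locate its optimum. We then prove a bound that does not depend on the network. Its key ingredient is an inequality involving the permanent of the scattering matrix, which accounts for arbitrary backflow. Finally, we show that the bound is sharp by joining two classical matching ladders \cite{fano,youla} with the one-way link of Ref.~\cite{metelmann}, and we bound the transfer in a single direction.

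\section{Theory}
\subsection{The Hamiltonian and Langevin equations}
In the loop of Ref.~\cite{ege}, two resonators of frequency $\omega_m$ and damping $\gamma$ couple to each other and to a cavity of linewidth $\kappa$. We take the pump on the red sideband, linearize, and make the rotating-wave approximation (RWA). In the frame rotating at $\omega_m$, with $\hbar=1$,
\begin{equation}
\hat H=-\mu\,\hat b_1^\dagger\hat b_2-G\,\hat a^\dagger(\hat b_1+\hat b_2)+\mathrm{H.c.}
\label{loop}
\end{equation}
Here $G$ is the real, pump-enhanced coupling, and $\mu=|\mu|e^{i\phi_\ell}$ carries the loop phase.

More generally, let $\hat{\mathbf v}=(\hat b_1,\hat b_2,\ldots)^T$ collect any finite number of modes, obeying
\begin{equation}
\dot{\hat{\mathbf v}}=-\left(i\mathbf H+\tfrac12\mathbf K\right)\hat{\mathbf v}+\mathbf L\,\hat{\mathbf b}_{\rm in}+\hat{\mathbf f}.
\label{network}
\end{equation}
The two columns of $\mathbf L$ are $\sqrt{\gamma_1}\,\mathbf e_1$ and $\sqrt{\gamma_2}\,\mathbf e_2$. The vector $\hat{\mathbf b}_{\rm in}$ holds the independent white noises of the two intrinsic baths, with occupancies $n_{b_1}$ and $n_{b_2}$, and $\hat{\mathbf f}$ is the noise of all other baths. We call the network \emph{passive} if the constant matrices $\mathbf H$ and $\mathbf K$ satisfy
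\begin{equation}
\mathbf H=\mathbf H^\dagger,\qquad \mathbf K\ge\mathbf L\mathbf L^\dagger .
\label{passive}
\end{equation}
Detunings, fluxes, additional losses, and shared reservoirs are otherwise arbitrary.

\subsection{Internal and output fluctuations}
The susceptibility is $\chi(s)=(s+i\mathbf H+\mathbf K/2)^{-1}$, with $s=-i\omega$ at real frequencies. Bath $k$ contributes $W_{jk}n_{b_k}$ to the steady-state occupancy of resonator $j$, where
\begin{equation}
W_{jk}=\gamma_k\int\frac{d\omega}{2\pi}\,|\chi_{jk}|^2 .
\end{equation}
Frequency integrals run over the real line unless stated otherwise.

Scattering between the two baths is described by the $2\times2$ matrix $\mathbf S=\mathbf I-\mathbf L^\dagger\chi\mathbf L$. Direct multiplication gives
\begin{equation}
\mathbf I-\mathbf S^\dagger\mathbf S=\mathbf L^\dagger\chi^\dagger\left(2\re s+\mathbf K-\mathbf L\mathbf L^\dagger\right)\chi\mathbf L .
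\label{balance}
\end{equation}
Hence $\mathbf S$ is a contraction, $\|\mathbf S\|\le1$, for $\re s>0$. Being rational and bounded there, it has no poles on the imaginary axis either. At large $s$,
\begin{equation}
\mathbf S(s)=\mathbf I-\frac{\mathrm{diag}(\gamma_1,\gamma_2)}{s}+O(s^{-2})
\label{asym}
\end{equation}
for every network. We write $\bar\gamma=(\gamma_1+\gamma_2)/2$.

\subsection{Onsager-Casimir relation and nonreciprocity measure}
Let $\gamma_1=\gamma_2=\gamma$. Reversing all fluxes transposes $\mathbf H$ and $\mathbf K$, and therefore exchanges $W_{12}$ and $W_{21}$. The part of the transfer that is odd under this reversal has magnitude
\begin{align}
\mathcal N&=|W_{12}-W_{21}|\nonumber\\
&=\frac1\gamma\left|\int\frac{d\omega}{2\pi}\left(|S_{12}|^2-|S_{21}|^2\right)\right| .
\end{align}

This is the measure $I_\Delta$ of Ref.~\cite{ege} in dimensionless form. That measure integrates the squared response of one momentum quadrature to the momentum input noise of the other resonator. The corresponding impulse response is $\sqrt\gamma\,\re[e^{-i\omega_mt}\chi_{jk}(t)]$. By Parseval's theorem the integral is $\pi W_{jk}$, once the term oscillating at $2\omega_m$ is dropped in the RWA. For an input spectral density $n_b+1/2$ in both baths,
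\begin{equation}
I_\Delta=\pi\left(n_b+\tfrac12\right)\mathcal N .
\label{Idelta}
\end{equation}
Reference~\cite{ege} implements the reversal as $\phi_\ell\to\phi_\ell+\pi$. For Eq.~(\ref{loop}) this gives the same integrals (Appendix~A).

\subsection{Sum rule}
We use the Bode-Fano argument \cite{bode,fano} in the following form. Let $U(s)\ge0$ be superharmonic for $\re s>0$, and continuous up to the imaginary axis as a function with values in $[0,\infty]$. An example is $-\ln|F|$, with $F$ rational and $|F|\le1$. By the minimum principle \cite{ransford}, $U$ is no smaller than the Poisson integral of its boundary values, so for $\sigma>0$,
\begin{equation}
\sigma U(\sigma)\ge\int\frac{d\omega}{\pi}\,\frac{\sigma^2}{\sigma^2+\omega^2}\,U(-i\omega).\nonumber
\end{equation}
Monotone convergence then yields
\begin{equation}
\int\frac{d\omega}{2\pi}\,U(-i\omega)\le\frac12\liminf_{\sigma\to\infty}\sigma U(\sigma).
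\label{sumrule}
\end{equation}

\section{Parameters and experimental setting}
The general bounds below require only Eqs.~(\ref{network}) and (\ref{passive}). These equations describe red-sideband optomechanical circuits in the RWA, as well as the programmable nanomechanical networks of Ref.~\cite{slim}. The coefficient $W_{jk}$ can be measured by adding white force noise to resonator $k$ and recording the change in the occupancy of resonator $j$.

For illustration we use the values of Ref.~\cite{ege}: $\omega_m/2\pi=3.75$~GHz, $\kappa/2\pi=900$~MHz, and $\gamma=5\times10^{-4}\omega_m$. The cavity is then broadband, $\kappa=480\gamma$, and the default coupling of that work is $|\mu|=83.2\gamma$. Reference~\cite{ege} retains the counter-rotating optomechanical terms, whereas the numbers we quote follow from closed formulas within the RWA.

\section{Results}
We begin with the three-mode loop. Define $\tilde\kappa=\kappa/\gamma$, $\tilde\mu=2|\mu|/\gamma$, and the cooperativity $\mathcal C=4G^2/\kappa\gamma$. Appendix~A shows that
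\begin{equation}
W_{12}-W_{21}=\frac{2\tilde\kappa(\tilde\kappa+2)\,\mathcal C\tilde\mu}{Q_1Q_2}\,
\frac{\sin\phi_\ell}{1-\epsilon\cos^2\phi_\ell},
\label{exact}
\end{equation}
where
\begin{align}
Q_1&=1+2\mathcal C+\tilde\mu^2,\nonumber\\
Q_2&=\tilde\mu^2+(1+\tilde\kappa)(1+\tilde\kappa+\tilde\kappa\mathcal C),\nonumber\\
\epsilon&=\tilde\kappa(\tilde\kappa+2)^3\mathcal C^2\tilde\mu^2/(Q_1Q_2^2).\nonumber
\end{align}
The measure falls at large $|\mu|$, as observed in Ref.~\cite{ege}. At $\phi_\ell=\pi/2$ it is below $2(\tilde\kappa+2)/[(\tilde\kappa+1)\tilde\mu]$, and thus below $0.013$ at the default coupling for any pump power. It also vanishes at $\mu=0$, so reducing the coupling helps only down to an optimum.

For a broadband cavity, $\tilde\kappa\to\infty$, put $\nu=\mathcal C/(1+\mathcal C)$. Then
\begin{align}
\mathcal N&=\frac{2\nu\tilde\mu\,|\sin\phi_\ell|}{1+2\mathcal C+\tilde\mu^2(1-\nu^2\cos^2\phi_\ell)}\nonumber\\
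&\le\frac{\mathcal C}{(1+\mathcal C)\sqrt{1+2\mathcal C}}\le\mathcal C_\star^{-5/2}=0.30028\ldots,
\label{golden}
\end{align}
with $\mathcal C_\star=(1+\sqrt5)/2$. The first inequality follows from the arithmetic-geometric mean inequality and $\sin^2\phi_\ell\le1-\nu^2\cos^2\phi_\ell$. In the second, the maximum is at the root of $\mathcal C^2=\mathcal C+1$. Equality holds at $\phi_\ell=\pm\pi/2$, $\mathcal C=\mathcal C_\star$, and $|\mu|=\mathcal C_\star^{3/2}\gamma/2\approx1.03\gamma$.

We now turn to the main result. Let $\tau=0.284668\ldots$ be the unique root in $(0,1)$ of $1-\tau=-2\tau\ln\tau$, and set
\begin{equation}
\Lambda=2\tau(1-\tau)=\frac{(1-\tau)^2}{-\ln\tau}=0.40726\ldots .
\label{Lambda}
\end{equation}
This is the maximum of $(1-e^{-x})^2/x$, reached at $e^{-x}=\tau$. \emph{Every passive network obeys}
\begin{equation}
\int\frac{d\omega}{2\pi}\,\Bigl||S_{12}|^2-|S_{21}|^2\Bigr|<\Lambda\bar\gamma .
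\label{main}
\end{equation}
\emph{For equal dampings, therefore, $\mathcal N<\Lambda$, and no smaller constant holds for all networks.} By Eq.~(\ref{Idelta}), the least upper bound of $I_\Delta$ is $\pi\Lambda(n_b+1/2)$.

The proof rests on an inequality for a single matrix, established in Appendix~B. Write $\per\mathbf S=S_{11}S_{22}+S_{12}S_{21}$ for the permanent, and put $p=2\tau(1-2\tau)$ and $q=2\tau^2$, so that $p+q=\Lambda$. Every $2\times2$ contraction satisfies
\begin{equation}
\Bigl||S_{12}|^2-|S_{21}|^2\Bigr|\le-p\ln|S_{11}S_{22}|-q\ln|\per\mathbf S| .
\label{key}
\end{equation}
The inequality is strict unless the left side equals $0$ or $(1-\tau)^2$.

Evaluated on $\mathbf S(s)$, the right side of Eq.~(\ref{key}) is a nonnegative superharmonic function $U(s)$. By Eq.~(\ref{asym}), both $S_{11}S_{22}$ and $\per\mathbf S$ equal $1-2\bar\gamma/s+O(s^{-2})$, so $\sigma U(\sigma)\to2\Lambda\bar\gamma$. The sum rule (\ref{sumrule}) now gives Eq.~(\ref{main}) with $\le$ in place of $<$. The integrand in Eq.~(\ref{main}) is continuous and tends to zero at infinity. Unless it vanishes identically, it lies strictly between $0$ and $(1-\tau)^2$ on some interval. This makes the bound strict.

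The permanent cannot be replaced by $S_{11}S_{22}$, which would reduce the argument to the Bode-Fano limits of the two reflections. For example, the contraction with $S_{11}=S_{22}=\sqrt{0.54}$, $S_{12}=0.55$, and $S_{21}=-0.2$ has a contrast of $0.2625$, whereas $-\Lambda\ln|S_{11}S_{22}|<0.251$.

To prove sharpness, we make each resonator the first site of a chain of $n$ resonant modes. The two chains are identical, their hoppings $J_1,\ldots,J_{n-1}$ are real, and the added modes have no intrinsic loss. We couple the two \emph{last} sites as in Eq.~(\ref{loop}), through a broadband cavity with $\Gamma=4G^2/\kappa$. After the cavity is eliminated, the choice $\mu=i\Gamma/2$ adds the block
\begin{equation}
\begin{pmatrix}\Gamma/2&\Gamma/2-i\mu\\ \Gamma/2-i\mu^*&\Gamma/2\end{pmatrix}
=\begin{pmatrix}\Gamma/2&\Gamma\\0&\Gamma/2\end{pmatrix}
\end{equation}
to $i\mathbf H+\mathbf K/2$ on these sites. This is the one-way link of Ref.~\cite{metelmann}. Its Hermitian part is positive semidefinite, so the resulting $2n$-mode network is passive.

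Let $r(s)$ be the reflection of one chain, damped at rate $\Gamma$ on its last site, as seen from the intrinsic bath. Let $\chi_e$ be its end-to-end susceptibility. Equation~(\ref{balance}) for that chain gives $\gamma\Gamma|\chi_e|^2=1-|r|^2$ at real frequencies. The full drift matrix is block triangular, so $\chi_{21}=0$ and $\chi_{12}=-\Gamma\chi_e^2$. Therefore
\begin{equation}
S_{21}=0,\qquad |S_{12}|=1-|r|^2 .
\end{equation}
For any $0<\delta<1$, Appendix~C supplies positive $J_l$ and $\Gamma$ that produce the Butterworth response
\begin{equation}
1-|r|^2=\frac{1-\delta^{2n}}{1+(\omega/\Omega)^{2n}},\qquad
\Omega=\frac{\gamma\sin(\pi/2n)}{1-\delta}.
\label{butter}
\end{equation}
Using the beta integral
\begin{equation}
\int_0^\infty\frac{dx}{(1+x^{2n})^2}=\frac{(2n-1)\pi}{4n^2\sin(\pi/2n)},\nonumber
\end{equation}
we obtain
\begin{equation}
\mathcal N=W_{12}=\frac{2n-1}{4n^2}\,\frac{(1-\delta^{2n})^2}{1-\delta}.
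\label{ladder}
\end{equation}
Now choose $\delta^{2n}=\tau$. Since $1-\delta\le-\ln\delta$,
\begin{equation}
\mathcal N\ge\left(1-\frac1{2n}\right)\Lambda ,
\end{equation}
which proves that $\Lambda$ is the least upper bound. As $n\to\infty$, the forward transmission becomes flat, with height $(1-\tau)^2\approx0.51$ over $|\omega|<\pi\gamma/|\ln\tau|\approx2.5\gamma$. The optimal design thus transmits only about half of the power in its band, in exchange for a wider band.

Short chains already give much of the gain. For $n=1$ the network is the original loop operated as an isolator. Equation~(\ref{ladder}) then tends to the value $1/4$ of Ref.~\cite{barzanjeh} as $\delta\to0$, and peaks at $8/27\approx0.296$ for $\delta=1/3$. This is slightly below the optimum (\ref{golden}), which has some backflow. For $n=2$ and $\delta=2/3$,
\begin{equation}
J_1=\frac{\sqrt{13}}{2}\gamma,\quad\Gamma=5\gamma,\quad
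\mathcal N=\left(\frac{65}{108}\right)^2\approx0.362 .
\label{five}
\end{equation}
This exceeds the optimum (\ref{golden}) by more than 20\%. With the parameters of Sec.~III it corresponds to $J_1/2\pi\approx3.4$~MHz, $|\mu|/2\pi\approx4.7$~MHz, and $G/2\pi\approx46$~MHz. If the added modes have intrinsic loss $\gamma_a$, one can take $\Gamma=5\gamma-\gamma_a$. This leaves $\chi_e$ unchanged and multiplies $\mathcal N$ by $(1-\gamma_a/5\gamma)^2$, so an advantage remains for $\gamma_a\le0.44\gamma$.

Finally, we consider the transfer in a single direction. Appendix~D applies Eq.~(\ref{sumrule}) to a different function and shows that \emph{every passive network obeys}
\begin{equation}
\int\frac{d\omega}{2\pi}\,|S_{12}|^2\le\frac{\bar\gamma}{2},
\label{half}
\end{equation}
\emph{and likewise for $S_{21}$.} For equal dampings this reads $W_{12},W_{21}\le1/2$. Two directly coupled resonators have $W_{12}=2|\mu|^2/(\gamma^2+4|\mu|^2)$ \cite{slim}, so this bound is sharp as well. The strong-coupling limit of the reciprocal pair therefore cannot be exceeded by adding modes or fluxes. This is consistent with the enhanced refrigeration of Ref.~\cite{slim}, where the flux lets a hot resonator share its heat with two cold ones.

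The proofs of Eqs.~(\ref{main}) and (\ref{half}) use only contractivity and the form of Eq.~(\ref{asym}), so they also apply to passive classical mechanics without an RWA. Take two masses $m$ with friction $m\gamma$, attached to a network whose rational, positive-real impedance matrix $\mathbf Z(s)$ is bounded at infinity. Gyroscopic forces are allowed. Then $\mathbf S=\mathbf I-2m\gamma(ms+m\gamma+\mathbf Z)^{-1}$ is a contraction that obeys Eq.~(\ref{asym}) with $\gamma_j$ replaced by $2\gamma$, and $|S_{jk}|$ is even in $\omega$. The two directional thermal conductances, $k_B\int_0^\infty|S_{jk}|^2d\omega/2\pi$ with $j\ne k$, are thus at most $k_B\gamma/2$ and differ by less than $\Lambda k_B\gamma$.

\section{Conclusions}
We have determined the largest nonreciprocal noise transfer that a passive linear network can produce between two equally damped resonators. The least upper bound is $\Lambda=0.40726\ldots$ phonons per bath quantum, against $0.3003$ for the optimized three-mode loop with a broadband cavity. No finite network attains it, and matched one-way ladders approach it with a relative deficit of at most $1/2n$. Backflow helps the three-mode loop, but offers no advantage once the network is unrestricted.

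The bounds also hold for unequal dampings, although we have shown sharpness only for equal ones. They do not cover networks with gain, including the Stokes scattering neglected in the RWA, or modulations that no rotating frame removes. A measured imbalance above $\Lambda$ would therefore show that a device is not described by passive, time-independent linear dynamics.

\appendix
\section*{Appendix A: Exact solution of the three-mode loop}
Eliminating $\hat a$ from the Langevin equations of Eq.~(\ref{loop}) gives
\begin{align}
\chi_{12}&=[i\mu(s+\kappa/2)-G^2]/\mathcal P(s),\nonumber\\
\chi_{21}&=[i\mu^*(s+\kappa/2)-G^2]/\mathcal P(s).\nonumber
\end{align}
The characteristic polynomial is $\mathcal P=s^3+a_2s^2+a_1s+a_0+ic_0$, with
\begin{align}
a_2&=\gamma+\kappa/2,\qquad c_0=2G^2|\mu|\cos\phi_\ell,\nonumber\\
a_1&=\gamma^2/4+|\mu|^2+\gamma\kappa/2+2G^2,\nonumber\\
a_0&=(\kappa/2)(\gamma^2/4+|\mu|^2)+\gamma G^2 .\nonumber
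\end{align}
Its zeros have negative real parts because $\mathbf K>0$. These expressions show that $\chi_{12}(s;\phi_\ell+\pi)=[\chi_{21}(s^*;\phi_\ell)]^*$, so $W_{12}(\phi_\ell+\pi)=W_{21}(\phi_\ell)$. On the imaginary axis,
\begin{equation}
|\chi_{12}|^2-|\chi_{21}|^2=2\kappa G^2|\mu|\sin\phi_\ell/|\mathcal P|^2 .
\tag{A1}
\end{equation}

To integrate this, write $\mathcal P(i\omega)=E+iO$, with $E=a_0-a_2\omega^2$ and $O=a_1\omega-\omega^3+c_0$. The zeros of $E$ are $\pm\omega_0$, where $\omega_0^2=a_0/a_2$. There $O=c_0\pm\omega_0h\ne0$, with $h=a_1-a_0/a_2$. Hence there are real polynomials $X=-x_2\omega^2+x_1\omega+x_0$ and $Y=y_1\omega+y_0$ with $2(XE+YO)=1$. Evaluation at $\pm\omega_0$ gives $y_1=h/[2(\omega_0^2h^2-c_0^2)]$, and the $\omega^4$ coefficient gives $x_2=y_1/a_2$.

Now $|\mathcal P|^{-2}=2\re[(X+iY)/\mathcal P]$. As a function of $s=i\omega$, the bracket is analytic for $\re s\ge0$ and behaves as $x_2/s$. Closing the contour gives
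\begin{equation}
\int\frac{d\omega}{2\pi|\mathcal P|^2}=x_2=\frac{h}{2(a_0h^2-a_2c_0^2)} .
\tag{A2}
\end{equation}
Equations (A1) and (A2), with $a_0=\gamma^3\tilde\kappa Q_1/8$ and $a_2h=\gamma^3Q_2/4$, yield Eq.~(\ref{exact}).

\section*{Appendix B: Proof of the permanent inequality}
For a contraction $\mathbf S$, let $\Phi$ be the left side of Eq.~(\ref{key}), and put
\begin{equation}
A=|S_{11}S_{22}|,\quad R=|S_{12}S_{21}|,\quad\Pi=|\per\mathbf S| .\nonumber
\end{equation}
The rows of $\mathbf S$ have norm at most one, so $A\le1$ and, by the Cauchy-Schwarz inequality, $\Pi\le1$. The claim is immediate if $\Phi$, $A$, or $\Pi$ vanishes, and we assume that all three are positive.

\emph{Reduction to two real variables.} From $\det(\mathbf I-\mathbf S^\dagger\mathbf S)\ge0$ and $|S_{11}|^2+|S_{22}|^2\ge2A$, every contraction satisfies
\begin{equation}
|S_{12}|^2+|S_{21}|^2\le1-2A+|\det\mathbf S|^2 .
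\tag{B1}
\end{equation}
Keep $A$ and $\Pi$ fixed. On the interval $|A-\Pi|\le\rho\le A+\Pi$, which contains $R$, define
\begin{equation}
d(\rho)=\sqrt{2A^2+2\rho^2-\Pi^2},\quad N(\rho)=1-2A+d(\rho)^2 .\nonumber
\end{equation}
On this interval $|A-\rho|\le\Pi\le A+\rho$, so $d$ is real and $d\le A+\rho$. The parallelogram law gives $d(R)=|\det\mathbf S|\le1$. Equation (B1) then gives $N(R)>2R$ and $\Phi^2\le N(R)^2-4R^2$.

The function $N^2-4\rho^2$ is convex in $\rho^2$. It is therefore nondecreasing as $\rho$ moves from $R$ to one of the two ends of the interval. Along this path it stays positive, so $N>2\rho$ by continuity. Also $d<1$ along the path, because $d=1$ would imply $N=2(1-A)\le2\rho$.

At the end of the path there is a real number $\varrho=\pm\rho$ with $\Pi=|A+\varrho|$ and $d=|A-\varrho|$. Put $\zeta=1-A+\varrho$, which lies in $(0,2)$ since $d<1$. Then
\begin{equation}
N+2\varrho=\zeta^2,\qquad N-2\varrho=\zeta^2-4\varrho>0 .\nonumber
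\end{equation}
The polynomial $z^2-\zeta z+\varrho$ thus has real roots $b<c$. They satisfy $(1-b)(1-c)=A>0$ and $0<b+c<2$, so $|b|<c<1$. Moreover,
\begin{equation}
\Phi\le\sqrt{N^2-4\varrho^2}=c^2-b^2,\qquad\Pi=|A+bc| .\nonumber
\end{equation}
With $y=1-c$ and $\xi=A+bc=y+b(1-2y)$, it remains to prove that
\begin{equation}
f=c^2-b^2+p\ln[y(1-b)]+q\ln|\xi|\le0 .
\tag{B2}
\end{equation}
We distinguish three cases and use $\ln(1-b)\le-b$ in each. The constants are $p=0.24519\ldots$ and $q=0.16207\ldots$.

\emph{Case 1: $\xi>0$ and $y\le\tau$.} Use $\ln\xi\le\ln\tau-1+\xi/\tau$. The terms containing $b$ become $-b^2+4\tau(\tau-y)b$, which is at most $4\tau^2(\tau-y)^2$. Hence $f\le f_1(y)$, where
\begin{align}
f_1(y)={}&(1-y)^2+p\ln y+2\tau y\nonumber\\
&+4\tau^2(\tau-y)^2+q(\ln\tau-1).\nonumber
\end{align}
By Eq.~(\ref{Lambda}) and the definitions of $p$ and $q$, we have $f_1(\tau)=f_1'(\tau)=0$. Furthermore,
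\begin{equation}
f_1''=2+8\tau^2-p/y^2<0,\nonumber
\end{equation}
because $2+8\tau^2<2.65$ and $p/\tau^2>3.02$. So $f_1<0$ for $y<\tau$.

\emph{Case 2: $\xi>0$ and $y\ge\tau$.} Use $\ln\xi\le\ln y+b(1-2y)/y$ to get
\begin{equation}
f\le c^2+\Lambda\ln y-b^2-2\tau(1-\tau/y)\,b,
\tag{B3}
\end{equation}
where $0\le2\tau(1-\tau/y)\le\Lambda$. If $c\le\Lambda/2$, then $|b|<c$ implies $\Lambda|b|-b^2\le\Lambda c-c^2$, and so $f\le\Lambda[c+\ln(1-c)]<0$.

Otherwise $\tau\le y<y_*=1-\Lambda/2$. Maximizing (B3) over $b$ gives
\begin{equation}
f\le f_2(y)=(1-y)^2+\Lambda\ln y+\tau^2(1-\tau/y)^2 ,\nonumber
\end{equation}
with derivative
\begin{equation}
f_2'(y)=\frac{2(y-\tau)}{y}\left[y+\tau-1+\frac{\tau^3}{y^2}\right].\nonumber
\end{equation}
The bracket is convex and equals $3\tau-1<0$ at $y=\tau$. Thus $f_2$ first decreases strictly and can turn upward at most once. At the endpoints, $f_2(\tau)=0$ and $f_2(y_*)\le\Lambda^2/2+\Lambda\ln(1-\Lambda/2)<0$. So $f_2<0$ on $(\tau,y_*]$.

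\emph{Case 3: $\xi<0$.} Since $\xi=A+bc$, this requires $b<0$. Then $\xi=y-|b|(2c-1)\ge\min(y,1-2c^2)$, which forces $c^2>1/2$ and hence $y<0.3$. Use $\ln|\xi|\le\ln\tau-1-\xi/\tau$ and $\ln y\le10y-1-\ln10$. The terms containing $b$ become $-b^2-2(\Lambda-2\tau y)b$, which is at most $(\Lambda-2\tau y)^2$. Hence
\begin{align}
f\le{}&(1-y)^2+(\Lambda-2\tau y)^2+(10p-2\tau)y\nonumber\\
&-[\,p(1+\ln10)+q(1-\ln\tau)\,].\nonumber
\end{align}
The bracket exceeds $1.175$. The first line is convex in $y$. It is below $1.166$ at $y=0$ and below $1.111$ at $y=0.3$. So $f<0$.

This proves (B2) and Eq.~(\ref{key}). Equality in (B2) requires $y=\tau$, and then $b=0$ by (B3). Equality in Eq.~(\ref{key}) with $\Phi>0$ therefore requires $\Phi=(1-\tau)^2$.

\section*{Appendix C: Couplings of the matched chains}
This appendix recalls the classical ladder synthesis \cite{fano,youla} in the form needed here. One chain has $r=(Z-\gamma/2)/(Z+\gamma/2)$, where $Z=Z_1$ and
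\begin{equation}
Z_l=s+J_l^2/Z_{l+1},\qquad Z_n=s+\Gamma/2 .
\tag{C1}
\end{equation}
Let $B_n$ be the Butterworth polynomial. It is real and monic, its zeros lie in $\re s<0$, its $s^{n-1}$ coefficient is $1/\sin(\pi/2n)$, and $|B_n(i\omega)|^2=1+\omega^{2n}$. Put
\begin{equation}
D=\Omega^nB_n(s/\Omega),\qquad F=(\delta\Omega)^nB_n(s/\delta\Omega).\nonumber
\end{equation}
Then $r=F/D$ satisfies Eq.~(\ref{butter}). It corresponds to $Z=P/Q$, with $P=(D+F)/2$ and $Q=(D-F)/\gamma$. This pair has three properties:

(i) $P$ and $Q$ are real and monic, and $\deg P=\deg Q+1$. This follows from the choice of $\Omega$.

(ii) $Q$ has no zeros in $\re s\ge0$, because $|r|<1$ there.

(iii) On the imaginary axis, $\re(PQ^*)=(|D|^2-|F|^2)/2\gamma$ is a positive constant.

Every such pair has an expansion (C1), by induction on $\deg Q$. If $Q=1$, then (iii) gives $Z=s+\Gamma/2$ with $\Gamma>0$. Otherwise $\re Z(i\omega)\to0$ at large $\omega$, so $Z-s$ vanishes at infinity. It is analytic for $\re s\ge0$ and has positive real part on the axis, hence throughout that half-plane. It therefore has no zeros there and decays as $J^2/s$ with $J^2>0$. Write $Z-s=J^2\tilde Q/Q$ with $\tilde Q$ monic. The pair $(Q,\tilde Q)$ again has properties (i)--(iii), since $J^2\re(Q\tilde Q^*)=\re(PQ^*)$ on the axis. This completes the induction.

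For $n=2$ the procedure gives
\begin{equation}
J_1^2=\frac{\gamma^2(1+\delta^2)}{4(1-\delta)^2},\qquad\Gamma=\gamma\,\frac{1+\delta}{1-\delta},\nonumber
\end{equation}
which yields the couplings in Eq.~(\ref{five}) at $\delta=2/3$.

\section*{Appendix D: Bound on the transfer in one direction}
For a contraction $\mathbf S$, let $z_{1,2}=\sqrt{S_{11}S_{22}}\pm\sqrt{S_{12}S_{21}}$, labeled so that $|z_2|\le|z_1|$. Then $z_1z_2=\det\mathbf S$ and $z_1^2+z_2^2=2\per\mathbf S$. Put $x=|z_1|^2$ and $w=z_2/z_1$, and define
\begin{equation}
U=\tfrac12\left(1-\re w-\ln x\right),\nonumber
\end{equation}
with $U=\infty$ if $z_1=0$. This function does not depend on the choice of square roots and is continuous in $\mathbf S$.

We first show that $|S_{12}|^2\le U$. Insert $A=|z_1+z_2|^2/4$ and $R=|z_1-z_2|^2/4$ in (B1). This gives $|S_{12}|+|S_{21}|\le\alpha$ and $\bigl||S_{12}|-|S_{21}|\bigr|\le\beta$, where
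\begin{equation}
\alpha^2=|1-xw|^2,\qquad\beta^2=(1-x)(1-x|w|^2)\ge0 .\nonumber
\end{equation}
Hence $|S_{12}|^2\le(\alpha+\beta)^2/4$. Also $x\le1$, because $\beta^2\ge0$ and $|z_1z_2|\le1$.

For $1/2\le x<1$, the Cauchy-Schwarz inequality gives
\begin{equation}
(\alpha+\beta)^2\le\frac{\alpha^2}{x}+\frac{\beta^2}{1-x}=\frac1x+1-2\re w .\nonumber
\end{equation}
The resulting bound extends to $x=1$ by continuity. The claim follows from $1/x-1\le2(1-x)\le-2\ln x$.

For $x\le1/2$, we use instead
\begin{equation}
|S_{12}|^2\le\tfrac12(\alpha^2+\beta^2)\le1-x/2-x\re w .\nonumber
\end{equation}
Since $\re w\le1$, this gives $2(U-|S_{12}|^2)\ge3x-2-\ln x\ge\ln3-1>0$.

Next we show that $U$ is superharmonic in $s$. The function
\begin{align}
F_\psi&=2\per\mathbf S-2\cos\psi\,\det\mathbf S\nonumber\\
&=z_1^2(1-we^{i\psi})(1-we^{-i\psi})\nonumber
\end{align}
is analytic and uniformly bounded for $\re s>0$. The Fourier series of $\ln|1-we^{\pm i\psi}|$ gives
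\begin{equation}
2U=1-\int_0^{2\pi}\frac{d\psi}{2\pi}\,(1-\cos\psi)\ln|F_\psi| .\nonumber
\end{equation}
The weight $1-\cos\psi$ is nonnegative, so $U$ is superharmonic.

Finally, Eq.~(\ref{asym}) gives $z_{1,2}=1-\bar\gamma/s+O(s^{-2})$, up to a common sign. Thus $w=1+O(s^{-2})$ and $\sigma U(\sigma)\to\bar\gamma$. The sum rule (\ref{sumrule}) yields Eq.~(\ref{half}). The argument is symmetric in $S_{12}$ and $S_{21}$.

\end{document}
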